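\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\load}{\operatorname{load}}

\title{From coloring to packing in correspondence covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correspondence cover gives each vertex of a graph a set of colors and joins the color sets of adjacent vertices by matchings. An independent transversal picks one color from every set, with no two joined. A full packing is a partition of all the colors into independent transversals. Cambie, Cames van Batenburg, Davies, and Kang conjectured that packing needs at most a constant times as many colors as coloring.

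We prove a form of this statement in which the number of colors is measured against the maximum degree $D$ of the cover. Consider any class of covers that is closed under a natural copying operation. If $(c+o(1))D/(\log D)^\alpha$ colors guarantee one independent transversal in the class, then $(2^\alpha c+o(1))D/(\log D)^\alpha$ colors guarantee a full packing. For base graphs with $\exp(D^{o(1)})$ vertices, the constant remains $c$. The coloring statement is used only as a black box.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. We write $[r]=\{1,\ldots,r\}$, and $\Delta(G)$ for the maximum degree of $G$.

Let $F$ be a graph, called the base graph. A correspondence cover of $F$ is a graph $H$ together with a partition of $V(H)$ into nonempty color sets $L(v)$, one for each $v\in V(F)$. The edges between $L(u)$ and $L(v)$ form a matching if $uv\in E(F)$, and $H$ has no other edges. The vertices of $H$ are called colors. The cover is $k$-fold if every color set has size $k$. An independent transversal is an independent set of $H$ with exactly one color in each color set. A full packing is a partition of $V(H)$ into independent transversals.

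Cambie and Kang \cite{CK} showed that a cover of a bipartite graph with $\Delta(H)\le D$ has an independent transversal when its color sets have size $(1+o(1))D/\log D$. Zhang recently obtained the same bound for packing, which settled \cite[Conjecture 14]{CCDK}.

\begin{known}[Zhang \cite{Zhang}]\label{thm:known}
There are integers $k(D)=(1+o(1))D/\log D$ such that every $k(D)$-fold cover $H$ of a bipartite graph with $\Delta(H)\le D$ has a full packing.
\end{known}

The proof of Theorem~\ref{thm:known} reworks the proof of the coloring theorem. The broader question is whether such reworking is ever needed. Let $\chi_c(F)$ be the least $k$ such that every $k$-fold cover of $F$ has an independent transversal, and define $\chi_c^\star(F)$ in the same way for full packings.

\begin{conjecture}[Cambie, Cames van Batenburg, Davies, and Kang {\cite[Conjecture 8]{CCDK}}]
There is a constant $C$ such that $\chi_c^\star(F)\le C\chi_c(F)$ for every graph $F$.
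\end{conjecture}

We prove a counterpart of this conjecture for bounds in terms of $\Delta(H)$, which is the setting of Theorem~\ref{thm:known}. Its statement uses one operation on covers.

A \emph{cell} of $H$ is a pair $(i,x)$, where $i$ is a positive integer, called a row, and $x$ is a color. The cell belongs to $v$ if $x\in L(v)$. Two cells \emph{conflict} if they lie in the same row and their colors are adjacent. A \emph{block} is a finite nonempty set of cells belonging to one base vertex. Take finitely many disjoint blocks, and call two of them adjacent if their base vertices are adjacent. The conflicts between two blocks form a matching, so the blocks are the color sets of a new cover. We say that this cover is \emph{derived} from $H$.

A class of covers is \emph{closed} if it contains every cover derived from one of its members. A derived cover is an induced subgraph of a disjoint union of copies of $H$, and its base graph has a homomorphism to $F$. Hence the following classes are closed: all covers; the covers of bipartite, of $r$-colorable, or of $K_r$-free graphs; and the covers $H$ that contain no copy of a fixed connected graph.

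Closure under deleting colors would not be enough for our purpose. For example, join one color from each of $D+1$ color sets into a clique, and leave all other colors isolated. There is an independent transversal as long as each set keeps two colors, but a full packing needs $k\ge D+1$.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a closed class of covers, let $c>0$, and let $\alpha\ge0$. Suppose that, for every $\eta>0$ and all sufficiently large $D$, every $H\in\mathcal C$ with $\Delta(H)\le D$ and color sets of size at least $(c+\eta)D/(\log D)^\alpha$ has an independent transversal.

Then for every $\eta>0$ there are $\delta>0$ and $D_0$ with the following property. If $D\ge D_0$, then a $k$-fold cover $H\in\mathcal C$ of a graph $F$ with $\Delta(H)\le D$ has a full packing whenever
\begin{enumerate}
\item[\textup{(a)}] $k\ge(2^\alpha c+\eta)D/(\log D)^\alpha$, or
\item[\textup{(b)}] $k\ge(c+\eta)D/(\log D)^\alpha$ and $|V(F)|\le\exp(D^\delta)$.
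\end{enumerate}
\end{theorem}

Thus linear bounds pass from coloring to packing with no loss. Bounds of order $D/\log D$ pass with a loss of at most a factor two.

Any coloring theorem for a closed class can be substituted into Theorem~\ref{thm:main}. We give three illustrations.
\begin{itemize}
\item Loh and Sudakov \cite{LS} proved that $(1+o(1))D$ colors give an independent transversal in every cover. The same number therefore gives a full packing, as \cite[Conjecture 13]{CCDK} predicts.
\item Anderson, Bernshteyn, and Dhawan \cite{ABD} proved that $(4+o(1))D/\log D$ colors give an independent transversal when $H$ contains no copy of a fixed $K_{1,q,q}$. Twice as many therefore give a full packing.
\item The statement that $K_r$-free covers have full packings with $O_r(D/\log D)$ colors \cite[Conjecture 15]{CCDK} is equivalent to the same statement for one transversal.
\end{itemize}
The point of the theorem is that it does not depend on how a transversal is found. For covers of bipartite graphs, the best constant $c$ is only known to lie between $1/2$ and $1$ \cite{Ber,CK}. By (b), any improvement of the constant $1$, by any method, also improves Theorem~\ref{thm:known} for base graphs with $\exp(D^{o(1)})$ vertices.

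Theorem~\ref{thm:main} follows from a statement about a single cover, whose hypothesis concerns only one size $s$ of color sets.

\begin{theorem}\label{thm:finite}
There is an absolute constant $t_0$ for which the following holds. Let $t\ge t_0$, $k\ge3$, $n$, and $s$ be positive integers, and let $g$ be a real number, such that
\[
 \log k\le t,\qquad \frac1t\le g\le t,\qquad
 t^{10}\le s\le t^{-100}\max\left\{\sqrt k,\ \frac{k}{\log(nk)}\right\}.
\]
Let $H$ be a $k$-fold cover of an $n$-vertex graph $F$ with $\Delta(H)\le gk$. Suppose that every $s$-fold cover derived from $H$ with at most $2k^2n$ colors and maximum degree at most $(1+1/t)gs$ has an independent transversal. Then $H$ has a full packing.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}. Two things are not proved here. First, the conjecture for a fixed graph $F$ remains open. Our hypothesis concerns covers with fewer colors and proportionally smaller degree, and a bound on $\chi_c(F)$ does not supply it. Second, we do not know whether the factor $2^\alpha$ in (a) is necessary.

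\subsection{Related results}

It was shown in \cite{CCDK} that $\chi_c^\star(F)$ is at most twice the degeneracy of $F$. With the lower bound on $\chi_c$ in \cite{Ber}, this gives the conjecture up to a logarithmic factor. We know of no earlier general reduction from packing to coloring for covers that loses only a constant factor.

Earlier packing theorems were proved directly. Chakraborti and Tran \cite{CT} found almost complete packings in partitioned graphs of small local degree. Zhang \cite{ZhangOre} has studied full packings of such graphs under an Ore-type condition. On the coloring side, the bound $\chi_c(F)=O_r(\Delta(F)/\log\Delta(F))$ for $K_r$-free graphs was recently proved in \cite{OpenAI}. It is stated in terms of the base degree, so it cannot be substituted into Theorem~\ref{thm:main} as it stands.

Several of our tools have precedents. Weighted independent transversals were used for fractional packing by Aharoni, Berger, and Ziv \cite{ABZ}. Copies of a small cover appear in the work of Kaul, Mudrock, and Pelsmajer \cite{KMP} on partial colorings. Section~\ref{sec:small} uses the multiplicative weights method \cite{AHK}. Section~\ref{sec:general} applies the local lemma to all connected sets at once, as Bilu and Linial \cite{BL} do. The last colors are absorbed with a template of Montgomery \cite{Mon}.

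\subsection{Proof outline}

We build the transversals as rows and remove their colors as we go. The hypothesis of Theorem~\ref{thm:finite} applies as long as the degrees of the remaining colors fall in proportion to the size of the color sets. However, it does not say which transversal we receive. The transversals might avoid a dense part of $H$ forever.

To prevent this, we give each color a weight that measures how much its neighbors need it to be removed. We sort each color set by weight and form blocks from colors of similar weight. Whichever cell is chosen from such a block, a fair amount of weight is removed. The few heaviest colors are put in blocks that span many rows, so that one of them must be taken.

When $F$ is small, exponential weights keep every degree under control (Section~\ref{sec:small}). That argument loses a factor $\log n$ in $s$. For arbitrary $F$, we replace the exponential potential by one defined through conditional entropy, which depends on the size of neighborhoods but not on $n$ (Section~\ref{sec:general}). Here we must fill about $s$ rows at once, each from its own $s$ colors. This is the source of the bound $\sqrt k$, and hence of the factor $2^\alpha$.

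Either argument leaves a small, sparse set of colors. Section~\ref{sec:reserve} shows how to put such a set into prescribed positions. We use this twice: at the start, to reserve an absorbing structure, and at the end, to place the leftover colors.

\section{Probability estimates}\label{sec:prob}

Until the end of Section~\ref{sec:finite-proof}, we assume the hypotheses of Theorem~\ref{thm:finite} and take $t$ sufficiently large. Put
\[
 D=gk,\qquad \eps=t^{-3}.
\]
Then $t^{110}\le k\le e^t$, $D\le k^2$, $gs\ge t^9$, and $s\le t^{-100}k$.

Write $N(x)$ for the set of neighbors of a color $x$. For $X\subseteq V(H)$, put $X_v=X\cap L(v)$ and $d_X(x)=|N(x)\cap X|$. For a function $\omega$ on colors, $\omega(X)$ denotes its sum over $X$. Let $\Gamma(v)$ be the set of colors with a neighbor in $L(v)$. By the matching condition, the sets $N(y)$ with $y\in L(v)$ are disjoint, and their union is $\Gamma(v)$. Also $|\Gamma(v)|\le k^3$, and each color lies in at most $D$ of the sets $\Gamma(v)$.

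A \emph{pool} of size $a\ge1$ is a set $P\subseteq V(H)$ with $|P_v|=a$ for every $v$. Define
\[
 \load(P)=\max_{x\in V(H)}\frac{d_P(x)}{ga}.
\]
The maximum is over all colors, including those outside $P$. A pool is \emph{balanced} if its load is at most $1+1/(2t)$.

\begin{lemma}[Chernoff bound; see {\cite[Section 2.1]{JLR}}]\label{lem:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,B]$. If $m>0$, $\E Y\le m$, and $0<\delta\le1$, then
\[
 \Prob(|Y-\E Y|\ge\delta m)\le2\exp\bigl(-\delta^2m/(3B)\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:local}
Suppose that the base vertices make independent random choices. Consider finitely many events $A$, each determined by the choices on a nonempty set $V_A\subseteq V(F)$. If
\begin{equation}\label{eq:local}
 \sum_{A:\,v\in V_A}\Prob(A)\,e^{|V_A|/k^5}\le\frac1{2k^5}
 \qquad\text{for every }v,
\end{equation}
then with positive probability none of the events occurs.
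\end{lemma}

\begin{proof}
Put $x_A=\Prob(A)e^{|V_A|/k^5}$. Since $x_A\le1/2$, we have $1-x_A\ge e^{-2x_A}$. By \eqref{eq:local}, the product of $1-x_B$ over all $B$ with $V_B\cap V_A\ne\emptyset$ is at least $e^{-|V_A|/k^5}$. This is the hypothesis of the general local lemma \cite[Lemma 5.1.1]{AS}.
\end{proof}

Call a family of events \emph{negligible} if each has probability at most $e^{-t^2}$, each $V_A$ has size at most $k^5$, and each vertex lies in at most $k^5$ of the sets $V_A$. Since $k\le e^t$, a negligible family contributes at most $1/(4k^5)$ to the sum in \eqref{eq:local}. In every application, the two counting conditions follow from $D\le k^2$ and $|\Gamma(v)|\le k^3$, because there are $O(k)$ events for each color or vertex. We will therefore check only the probabilities.

The next lemma is the only place where the coloring hypothesis is used.

\begin{lemma}\label{lem:blocks}
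Suppose that each base vertex independently chooses a random family of disjoint blocks of size $s$, made of its own cells in rows from $[2k]$. Suppose that, for every cell, the expected number of block cells conflicting with it is at most $(1+\frac3{4t})gs$. Then there is an outcome in which every cell conflicts with at most $(1+1/t)gs$ block cells, and one cell can be selected from each block with no two in conflict.
\end{lemma}

\begin{proof}
Fix a cell $(i,x)$. Each vertex has at most one cell conflicting with it. So the number of conflicting block cells is a sum of independent indicators. By Lemma~\ref{lem:chernoff}, it exceeds $(1+1/t)gs$ with probability at most $2\exp(-gs/(100t^2))\le e^{-t^2}$. These events are negligible. An outcome avoiding them gives a derived cover to which the hypothesis of Theorem~\ref{thm:finite} applies.
\end{proof}

\section{Reserving rows}\label{sec:reserve}

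A \emph{bundle} at $v$ is a nonempty subset of $L(v)$ with at most $100$ elements. Bundles at the same vertex may overlap or coincide; we count them with multiplicity.

\begin{lemma}\label{lem:bundles}
Let $P$ be a balanced pool of size $a\ge2s$, and let $r\le\eps a$ be an integer. Suppose that every vertex has $z$ bundles disjoint from $P$, where $1\le z\le r/t^6$, and that every color has a neighbor in at most $r/t^6$ bundles. Then each vertex $v$ can put its bundles in distinct rows of $[r]$, and distinct colors of $P_v$ in its other $r-z$ rows, so that the colors in each row form an independent set.
\end{lemma}

\begin{proof}
Fix $t^2$ disjoint subsets of $[r]$, each of size $r'=\lfloor r/t^2\rfloor\ge r/(2t^2)$. For each of these subsets, each vertex independently chooses a uniformly random injection of its bundles into the subset. This gives each bundle $t^2$ candidate rows.

A candidate row of a bundle $B$ is \emph{clean} if it is not a candidate of any bundle containing a neighbor of a color in $B$. There are at most $100r/t^6$ such bundles, and they belong to other vertices. So each candidate fails to be clean with probability at most $200/t^4\le1/e$, independently for the $t^2$ subsets. Hence $B$ has no clean candidate with probability at most $e^{-t^2}$.

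For a vertex $v$ and a row $i$, let $Y$ count the pairs $(x,B)$ such that $x\in P_v$, the bundle $B$ contains a neighbor of $x$, and $i$ is a candidate of $B$. Each other vertex has at most one bundle with candidate $i$, so it contributes at most $100$ to $Y$. Also $\E Y\le2a/t^4\le\eps a/2$. Lemma~\ref{lem:chernoff} gives $\Prob(Y\ge\eps a)\le e^{-t^2}$.

These events are negligible. Fix an outcome avoiding them, and put each bundle in a clean candidate row.

Now fill the rows one at a time. In row $i$, consider a vertex $v$ with no bundle there. At least $(1-2\eps)a\ge s$ colors of $P_v$ are unused and have no neighbor in a bundle of this row. Choose $s$ of them uniformly at random to form a block in row $i$. The expected number of block cells conflicting with $(i,x)$ is at most
\[
 \frac{s\,d_P(x)}{(1-2\eps)a}\le\Bigl(1+\frac3{4t}\Bigr)gs.
\]
Lemma~\ref{lem:blocks} completes the row.
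\end{proof}

The bundles of the absorbing structure come from the following graph.

\begin{lemma}[Montgomery {\cite[Lemma 10.7]{Mon}}]\label{lem:template}
For every sufficiently large integer $h$, there is a bipartite graph of maximum degree at most $100$ with sides $X$ and $Y\cup Z$, where $|X|=3h$ and $Y,Z$ are disjoint sets of size $2h$, such that $X$ has a perfect matching with $Y\cup Z'$ for every $Z'\subseteq Z$ of size $h$.
\end{lemma}

\section{Thinning a pool over a small base graph}\label{sec:small}

We first find a transversal that carries almost its fair share of any given weight.

\begin{lemma}\label{lem:weighted}
Let $P$ be a balanced pool of size $a\ge k/t^{24}$, and let $\omega:P\to[0,\infty)$. There is an independent transversal $I\subseteq P$ such that
\[
 \omega(I)\ge(1-2\eps)\frac{\omega(P)}a
 \qquad\text{and}\qquad d_I(x)\le2gs\quad\text{for every color }x.
\]
\end{lemma}

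\begin{proof}
List each $P_v$ in nonincreasing order of weight and cut it into consecutive strata. A stratum preceded by $m$ colors has size $\max\{1,\lfloor\eps m\rfloor\}$, except that the last may be shorter. There are at most $t^5$ strata, and their sizes do not depend on $v$. The strata contained in an initial segment cover at least a fraction $1/(1+\eps)$ of it. On $P_v$, the function $\omega$ is a nonnegative combination of indicators of initial segments. Therefore
\begin{equation}\label{eq:strata}
 \sum_{S}|S|\min_{y\in S}\omega(y)\ge\frac{\omega(P_v)}{1+\eps},
\end{equation}
where $S$ ranges over the strata at $v$.

We give each stratum its own rows and form $|S|$ blocks from it.
\begin{itemize}
\item If $|S|\ge s$, call $S$ large and give it $|S|$ rows. In each, take a block of $s$ uniformly random colors of $S$.
\item If $|S|<s$, give it $|S|$ disjoint sets of $\lceil s/|S|\rceil$ rows. For each such set $R$, take a uniformly random $s$-subset of $R\times S$ as a block. In each of these rows, also take a \emph{spare} block of $s$ uniformly random colors from the union of the large strata.
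\end{itemize}
There are at most $2st^5$ rows of the second kind, and $4st^5\le\eps a$. So the number $M$ of rows satisfies $a\le M\le(1+\eps)a$, and the large strata contain at least $a/2$ colors. For each $y\in P_v$, the expected number of block cells with color $y$ is at most $(1+\eps)s$.

Let each vertex independently relabel its rows by a uniformly random permutation of $[M]$. A given cell with color in $P$ then lies in a block with probability at most $(1+\eps)s/a$. Since $P$ is balanced, Lemma~\ref{lem:blocks} applies.

After the selection, every vertex has one or two selected cells in each row. If it has two, discard the one from the spare block. The $M$ rows are now independent transversals, not necessarily disjoint, and each satisfies the required bound on $d_I$. By \eqref{eq:strata}, their total weight is at least $\omega(P)/(1+\eps)$. One of them therefore has weight at least $\omega(P)/((1+\eps)^2a)$.
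\end{proof}

\begin{lemma}\label{lem:thin-small}
Suppose that $s\le t^{-100}k/\log(nk)$. From any pool of size at least $k/2$ and load at most $1+\eps$, one can remove disjoint independent transversals so as to leave a balanced pool of size at most $k/t^{24}$.
\end{lemma}

\begin{proof}
Put $\lambda=t^2\log(nk)$. For a pool $P$ of size $a$, define
\[
 \Psi(P)=\log\sum_{x\in V(H)}\exp\Bigl(\frac{\lambda d_P(x)}{ga}\Bigr).
\]
Then $\load(P)\le\Psi(P)/\lambda\le\load(P)+t^{-2}$.

Suppose that $P$ is balanced and $a>k/t^{24}$. Let $\pi$ be the probability distribution on colors proportional to the terms of this sum. Apply Lemma~\ref{lem:weighted} with $\omega(y)=\pi(N(y))$ to obtain $I$, and put
\[
 w(x)=\frac{\lambda d_P(x)}{ga(a-1)},\qquad u(x)=\frac{\lambda d_I(x)}{g(a-1)}.
\]
Both numbers are at most $2\lambda s/(a-1)\le\eps$. Since $\E_\pi d_I=\omega(I)$ and $\E_\pi d_P=\omega(P)$, we have $\E_\pi u\ge(1-2\eps)\E_\pi w$. It follows that
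\[
 e^{\Psi(P\setminus I)-\Psi(P)}=\E_\pi e^{w-u}
 \le1+(1+\eps)\E_\pi w-(1-\eps)\E_\pi u
 \le1+4\eps\,\E_\pi w\le1+\frac{8\eps\lambda}{a-1}.
\]
Repeat this step while the size exceeds $k/t^{24}$. The sum of $1/(a-1)$ over all steps is at most $2t$. Thus the load never exceeds $1+\eps+17t^{-2}$, and the pool stays balanced throughout.
\end{proof}

\section{Thinning a pool over an arbitrary base graph}\label{sec:general}

In this section we assume that $s\le t^{-100}\sqrt k$ and make no assumption on $n$.

\subsection{An entropy potential}

For a probability vector $\nu$ on $V(H)$, write $\langle\nu,d_X\rangle=\sum_x\nu(x)d_X(x)$, and put
\[
 \mathcal H(\nu)=\frac1D\sum_{v}\sum_{x\in\Gamma(v)}\nu(x)\log\frac{\nu(\Gamma(v))}{\nu(x)},
\]
where terms with $\nu(x)=0$ are zero. The inner sum lies between $0$ and $\nu(\Gamma(v))\log k^3$. Since
\begin{equation}\label{eq:mass}
 \sum_v\nu(\Gamma(v))\le D,
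\end{equation}
we have $0\le\mathcal H(\nu)\le3t$. For a pool $P$ of size $a$, define
\[
 \Phi_P(\nu)=\frac{t^3\langle\nu,d_P\rangle}{ga}+\mathcal H(\nu),
 \qquad \Phi(P)=\max_\nu\Phi_P(\nu).
\]
Then
\begin{equation}\label{eq:load}
 t^3\load(P)\le\Phi(P)\le t^3\load(P)+3t.
\end{equation}

Given a positive function $\mu$ on $V(H)$ and a probability vector $\nu$, put
\[
 \kappa_v=\frac{\nu(\Gamma(v))}{\mu(\Gamma(v))},\qquad
 \rho(\nu)=\frac1D\sum_v\sum_{x\in\Gamma(v)}|\nu(x)-\kappa_v\mu(x)|,
\]
with $\kappa_v=0$ if $\Gamma(v)$ is empty. Thus $\rho(\nu)$ measures how far $\nu$ is from being proportional to $\mu$ on each set $\Gamma(v)$.

\begin{lemma}\label{lem:potential}
For every pool $P$, there is a positive function $\mu$ on $V(H)$ such that
\[
 \Phi_P(\nu)\le\Phi(P)-\tfrac12\rho(\nu)^2
\]
for every probability vector $\nu$.
\end{lemma}

\begin{proof}
Join two colors if they lie in a common set $\Gamma(v)$, and let $K$ be a component of the resulting graph. Let $\mu_K$ maximize $\Phi_P$ among probability vectors supported on $K$.

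We claim that $\mu_K$ is positive on $K$. Otherwise, some $\Gamma(v)\subseteq K$ has positive mass and contains a color $x$ of mass zero. Multiply $\mu_K$ by $1-\theta$ and give $x$ mass $\theta$. The existing terms of $\Phi_P$ lose $O(\theta)$ in total. The new term for $(v,x)$ is at least $(\theta/D)\log((1-\theta)\mu_K(\Gamma(v))/\theta)$. For small $\theta$, this contradicts maximality.

Let $\mu$ agree with $\mu_K$ on each component $K$. The formula for $\Phi_P$ is homogeneous of degree one on nonnegative vectors. At the interior maximum $\mu_K$, its partial derivatives on $K$ are equal, so by Euler's identity they all equal $\Phi_P(\mu_K)\le\Phi(P)$. That is,
\[
 \frac{t^3d_P(x)}{ga}+\frac1D\sum_{v:\,x\in\Gamma(v)}\log\frac{\mu(\Gamma(v))}{\mu(x)}\le\Phi(P)
 \qquad\text{for every color }x.
\]
Multiply by $\nu(x)$ and sum over $x$. This gives
\[
 \Phi_P(\nu)+\sum_v\frac{\nu(\Gamma(v))}D\,\mathrm{KL}(\nu_v\,\|\,\mu_v)\le\Phi(P).
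\]
Here $\nu_v,\mu_v$ are the normalized restrictions to $\Gamma(v)$, the symbol $\mathrm{KL}$ denotes relative entropy, and we omit vertices with $\nu(\Gamma(v))=0$. Pinsker's inequality states that $\mathrm{KL}(\nu_v\|\mu_v)\ge\frac12\|\nu_v-\mu_v\|_1^2$. Also $\rho(\nu)=\sum_v\nu(\Gamma(v))\|\nu_v-\mu_v\|_1/D$. The lemma follows from \eqref{eq:mass} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Sampling the pool}

Fix a balanced pool $P$ of size $a>k/t^{24}$, and take $\mu$ from Lemma~\ref{lem:potential}. Define
\[
 p=t^{-122},\quad f=\eps p,\quad T=2t^3s,\quad
 \beta=\Bigl\lfloor\frac{fa}{T+t^3}\Bigr\rfloor,\quad
 b=\frac\beta\eps,\quad \gamma=\frac\beta f=\frac bp.
\]
The numbers $b$ and $\gamma$ are integers. Since $k\ge t^{200}s^2$, we have $\beta\ge t^{47}s\ge T+t^3$. Hence
\begin{equation}\label{eq:sizes}
 (T+t^3)\gamma\le a<(T+t^3+1)\gamma\le(1+\eps)T\gamma.
\end{equation}

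Give a color $y$ the weight $\omega(y)=\mu(N(y))$, and put $m_v=\mu(\Gamma(v))=\omega(L(v))$. List $P_v$ in nonincreasing order of weight. Its first $t^3\gamma$ colors form the \emph{head} $A_v$. The next colors form strata $S_{v,1},\ldots,S_{v,T}$ of size $\gamma$. The remaining set $S_{v,T+1}$ has fewer than $\gamma$ colors. Put $A=\bigcup_vA_v$. Every $y\in P_v\setminus A_v$ satisfies $\omega(y)\le m_v/\gamma$.

We will remove only colors from a small sample of the strata and from chosen parts of the head. Part (iii) of the next lemma says that the sample is representative for all $\nu$ at once. Write $u_+=\max\{u,0\}$.

\begin{lemma}\label{lem:sample}
There are a set $E$ consisting of $b$ colors from each $S_{v,j}$ with $j\le T$, and disjoint sets $Q^1,\ldots,Q^\beta\subseteq A$ with $|Q^c_v|=t^3$ for all $c,v$, such that:
\begin{enumerate}
\item[\textup{(i)}] $d_E(x)\le p\,d_{P\setminus A}(x)+\eps pga$ for every color $x$;
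\item[\textup{(ii)}] $|d_{Q^c}(x)-d_A(x)/\gamma|\le\eps ga/\gamma$ for every color $x$ and every $c\in[\beta]$;
\item[\textup{(iii)}] for every probability vector $\nu$,
\[
 \sum_v\sum_{y\in E_v}\sum_{x\in N(y)}\bigl(\kappa_v\mu(x)-\nu(x)\bigr)_+
 \le4t^{32}pD\rho(\nu)+\eps fga.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide each $S_{v,j}$ with $j\le T$ into $b$ parts of size $1/p$, and choose one color from each part uniformly and independently. These colors form $E$. Independently for each $v$, choose disjoint sets $Q_v^1,\ldots,Q_v^\beta\subseteq A_v$ of size $t^3$ uniformly at random. A color of $A$ lies in $Q^c$ with probability $1/\gamma$. Apply Lemma~\ref{lem:chernoff} with $\delta=\eps/2$, and with $m=2pga$ for (i) and $m=2ga/\gamma$ for (ii). Both values of $m$ are at least $gT\ge t^{12}$, so the failures of (i) and (ii) form a negligible family.

\smallskip
\noindent\textit{The events for \textup{(iii)}.}
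Put $\theta=t^{-32}$, and ignore vertices with $\Gamma(v)=\emptyset$. For a set $B$ of base vertices, put $m(B)=\sum_{v\in B}m_v$ and
\[
 n_B(x)=|\{v\in B:x\in\Gamma(v)\}|,\qquad
 e_B(x)=|\{v\in B:N(x)\cap E_v\ne\emptyset\}|.
\]
Call $x$ \emph{light} for $B$ if $n_B(x)\le\theta D$. Summing over the colors that are light for $B$, define
\[
 Y(B)=\sum_x\mu(x)e_B(x),\qquad \bar Y(B)=p\sum_x\mu(x)n_B(x).
\]
Then $\E Y(B)\le\bar Y(B)$.

Say that $v$ has \emph{level} $j\in\mathbb Z$ if $2^j\le m_v<2^{j+1}$. Link two vertices if their sets $\Gamma$ intersect; this graph has maximum degree at most $k^5$. Let $B$ be a connected set of vertices of level $j$. Then $Y(B)$ is a sum of independent variables, one for each part, with values in $[0,2^{j+1}/\gamma]$. Apply Lemma~\ref{lem:chernoff} with $\delta=1$ and $m=\bar Y(B)+\theta p\,m(B)$. It shows that
\begin{equation}\label{eq:cut}
 Y(B)\le2\bar Y(B)+\theta p\,m(B)
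\end{equation}
fails with probability at most $2\exp(-\theta b|B|/6)\le e^{-t^2|B|}$. A vertex lies in at most $(ek^5)^i$ connected sets of size $i$. So these events contribute at most
\[
 \sum_{i\ge1}\bigl(e^2k^5e^{-t^2}\bigr)^i\le\frac1{4k^5}
\]
to \eqref{eq:local}.

By Lemma~\ref{lem:local}, we can fix an outcome in which (i), (ii), and all these inequalities hold. For any $B$, the vertices $v\in B$ with $x\in\Gamma(v)$ lie in a single component of $B$. Thus both sides of \eqref{eq:cut} are additive over components, and \eqref{eq:cut} holds for every set of vertices of one level.

\smallskip
\noindent\textit{Arbitrary sets.}
Let $B$ be any set of base vertices and $U$ any set of colors. Put $w(B,U)=\sum_{x\notin U}\mu(x)n_B(x)$. We claim that
\begin{equation}\label{eq:sets}
 \sum_{x\notin U}\mu(x)e_B(x)\le\frac{4p}\theta w(B,U)+3\theta p\,m(B)+12t\theta pD\mu(U).
\end{equation}
Let $B_j$ be the set of vertices of level $j$ in $B$. If $x$ is not light for some $B_j$, then (i) gives $e_B(x)\le2pD\le(2p/\theta)n_B(x)$. Such colors contribute at most $(2p/\theta)w(B,U)$ to the left side of \eqref{eq:sets}. By \eqref{eq:cut}, the other colors contribute at most
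\[
 \sum_jY(B_j)\le2\sum_j\bar Y(B_j)+\theta p\,m(B).
\]

The number $\sum_j\bar Y(B_j)/p$ is the sum of $\mu(x)$ over certain pairs $(x,v)$ with $v\in B$ and $x\in\Gamma(v)$. Pairs with $x\notin U$ contribute at most $w(B,U)$. Pairs with $\mu(x)\le\theta m_v/k^3$ contribute at most $\theta\,m(B)$, since $|\Gamma(v)|\le k^3$. The remaining pairs have $x\in U$ and $\mu(x)\le m_v<k^3\mu(x)/\theta$. For a fixed $x$, this allows at most $6t$ levels, and each level supplies at most $\theta D$ pairs because $x$ is light for it. These pairs contribute at most $6t\theta D\mu(U)$. Adding the bounds proves \eqref{eq:sets}.

\smallskip
\noindent\textit{Proof of \textup{(iii)}.}
For $\tau>0$, apply \eqref{eq:sets} with $B=\{v:\kappa_v>\tau\}$ and $U=\{x:\nu(x)>\tau\mu(x)\}$, and integrate over $\tau$. The left side integrates to the left side of (iii). On the right,
\[
 \int w(B,U)\,d\tau\le D\rho(\nu),\qquad
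 \int m(B)\,d\tau=\sum_v\nu(\Gamma(v))\le D,\qquad
 \int\mu(U)\,d\tau=1.
\]
The resulting bound is $4t^{32}pD\rho(\nu)+15t\theta pD$. Since $D\le t^{24}ga$, the last term is at most $15t^{-7}pga\le\eps fga$.
\end{proof}

\subsection{Removing the transversals}

\begin{lemma}\label{lem:round}
Let $P$ be a balanced pool of size $a>k/t^{24}$. One can remove disjoint independent transversals from $P$ so as to leave a pool $P'$ of size $a'$ with
\[
 (1-f)a\le a'\le(1-f/2)a\qquad\text{and}\qquad\Phi(P')\le\Phi(P)+13f.
\]
\end{lemma}

\begin{proof}
Take $E$ and $Q^1,\ldots,Q^\beta$ from Lemma~\ref{lem:sample}. We work in $\beta$ steps, each of which fills $T$ rows.

\smallskip
\noindent\textit{Step $c$.}
Each vertex $v$ independently chooses a uniformly random bijection between the $T$ rows and the strata $S_{v,1},\ldots,S_{v,T}$. In the row of $S_{v,j}$, it forms a block from $s$ uniformly random colors of $E\cap S_{v,j}$ that have not yet been removed. At least $b-\beta=(1-\eps)b\ge s$ such colors remain. Next, it divides the last $T/2=t^3s$ strata into $t^3$ fixed groups of size $s$, one for each $y\in Q^c_v$. The cells with color $y$ in the rows of that group form a further block.

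By Lemma~\ref{lem:sample}(i),(ii) and \eqref{eq:sizes}, the expected number of block cells conflicting with a cell $(i,x)$ is at most
\[
 \frac sT\,d_{Q^c}(x)+\frac{s}{T(1-\eps)b}\,d_E(x)
 \le\frac{s\,(d_P(x)+2\eps ga)}{(1-\eps)T\gamma}
 \le\Bigl(1+\frac3{4t}\Bigr)gs.
\]
Select cells by Lemma~\ref{lem:blocks}. If a vertex has two selected cells in a row, keep the one whose color is in $Q^c$. The rows are then $T$ disjoint independent transversals, and we remove them. At $v$ they use all of $Q^c_v$ and one color from each $S_{v,j}$ with $j\le T$, apart from $t^3$ strata with $j>T/2$.

After all steps, $a-a'=\beta T=fT\gamma$. By \eqref{eq:sizes}, this lies between $fa/2$ and $fa$.

\smallskip
\noindent\textit{The weight removed at one vertex.}
Let $R=P\setminus P'$. Fix $v$, and let $w_j$ be the least weight in $S_{v,j}$. Then
\[
 \omega(R_v\cap E)\ge\beta\sum_{j=1}^Tw_j-\beta t^3w_{T/2}.
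\]
The ordering by weight gives
\[
 \gamma w_j\ge\omega(S_{v,j+1}),\qquad
 \omega(S_{v,1})\le\eps\,\omega(A_v),\qquad
 \gamma t^3w_{T/2}\le\frac{2t^3}T\omega(P_v)\le\eps\,\omega(P_v).
\]
Since $\beta=f\gamma$, we obtain
\begin{equation}\label{eq:fair}
 \omega(R_v\cap E)\ge f\bigl(\omega(P_v\setminus A_v)-2\eps\,\omega(P_v)\bigr).
\end{equation}

\smallskip
\noindent\textit{The change in the potential.}
Fix a probability vector $\nu$, and put $\omega'(y)=\nu(N(y))$. Then $\omega'(X)=\langle\nu,d_X\rangle$ for every set $X$ of colors, and
\begin{equation}\label{eq:compare}
 \sum_v\sum_{y\in L(v)}|\omega'(y)-\kappa_v\omega(y)|\le D\rho(\nu).
\end{equation}
Lemma~\ref{lem:sample}(iii) gives
\[
 \omega'(R\cap E)\ge\sum_v\kappa_v\,\omega(R_v\cap E)-4t^{32}pD\rho(\nu)-\eps fga.
\]
By \eqref{eq:fair} and \eqref{eq:compare}, the sum on the right is at least
\[
 f\omega'(P\setminus A)-2\eps f\omega'(P)-fD\rho(\nu).
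\]
Summing Lemma~\ref{lem:sample}(ii) over $c$ gives $\omega'(R\cap A)\ge f\omega'(A)-\eps fga$. Since $\omega'(P)\le2ga$, these bounds combine to give
\[
 \langle\nu,d_R\rangle\ge f\langle\nu,d_P\rangle-6\eps fga-5t^{32}pD\rho(\nu).
\]
Now use $a-a'\le fa$, $a'\ge a/2$, and $D\le t^{24}ga$ to obtain
\[
 \frac{\langle\nu,d_{P'}\rangle}{ga'}-\frac{\langle\nu,d_P\rangle}{ga}
 \le\frac{f\langle\nu,d_P\rangle-\langle\nu,d_R\rangle}{ga'}
 \le12\eps f+10t^{56}p\,\rho(\nu).
\]
Multiply by $t^3$ and apply Lemma~\ref{lem:potential}. This yields
\[
 \Phi_{P'}(\nu)\le\Phi(P)+12f+10t^{59}p\,\rho(\nu)-\tfrac12\rho(\nu)^2
 \le\Phi(P)+12f+50t^{118}p^2.
\]
Finally, $50t^{118}p^2=50t^{-126}\le f$. Taking the maximum over $\nu$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:thin-general}
Suppose that $s\le t^{-100}\sqrt k$. From any pool of size at least $k/2$ and load at most $1+\eps$, one can remove disjoint independent transversals so as to leave a balanced pool of size at most $k/t^{24}$.
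\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} while the size exceeds $k/t^{24}$. Since $\log k\le t$, there are at most $2t/f+1$ applications, so $\Phi$ increases by at most $27t$. By \eqref{eq:load}, the load never exceeds $1+\eps+30t^{-2}$. Hence the pool stays balanced throughout.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:finite-proof}

\begin{proof}
Set
\[
 r=\lfloor k/t^4\rfloor,\qquad h=\lfloor k/t^{12}\rfloor,\qquad h'=\lfloor k/t^{16}\rfloor.
\]
Choose disjoint random sets $U_v,W_v\subseteq L(v)$ of sizes $2h$ and $h+h'$, uniformly and independently for each $v$. By Lemmas~\ref{lem:chernoff} and~\ref{lem:local}, we may assume that the pools $U=\bigcup_vU_v$ and $W=\bigcup_vW_v$ have load at most $1+\eps$. Let $P=V(H)\setminus(U\cup W)$. Since $\Delta(H)\le gk$ and $P$ has size at least $k-4h$, this pool is balanced.

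\smallskip
\noindent\textit{Reserving the absorbing structure.}
At each vertex $v$, take a copy of the graph in Lemma~\ref{lem:template}. Identify $Y$ with $U_v$ and a subset of $Z$ with $W_v$. For each of the $3h$ vertices of $X$, its neighbors in $U_v\cup W_v$ form a bundle. By Lemma~\ref{lem:template}, these bundles have the following property:
\begin{quote}
For every $W'\subseteq W_v$ of size $h$, one can choose a color from each bundle so as to use every color of $U_v\cup W'$ exactly once.
\end{quote}
Each color lies in at most $100$ bundles. So each color has a neighbor in at most $800th\le r/t^6$ bundles. Apply Lemma~\ref{lem:bundles} to these bundles and the pool $P$, with $r$ rows. The unused colors of $P$ form a pool of size $k-h'-r\ge(1-2t^{-4})k$, which therefore has load at most $1+\eps$.

\smallskip
\noindent\textit{Thinning the pool.}
The hypothesis of Lemma~\ref{lem:thin-small} or Lemma~\ref{lem:thin-general} holds. We thus obtain further rows, each an independent transversal, which leave a balanced pool $P^*\subseteq P$ of size $a\le k/t^{24}$.

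\smallskip
\noindent\textit{Placing the leftover colors.}
Regard each color of $P^*$ as a bundle of size one, and put $r^*=h'+a$. Then $r^*\le\eps(h+h')$ and $a\le r^*/t^6$. Each color has a neighbor in at most $2ga\le r^*/t^6$ of these bundles. Apply Lemma~\ref{lem:bundles} to them and the pool $W$, with $r^*$ new rows. These rows are independent transversals. They use all of $P^*$ and exactly $h'$ colors of each $W_v$.

\smallskip
\noindent\textit{Absorbing the rest.}
The colors that remain at $v$ are those of $U_v$ and $h$ colors of $W_v$. By the displayed property, we can replace each bundle at $v$ in the first $r$ rows by one of its colors so that every remaining color is used exactly once. Each of those rows was an independent set, so it is now an independent transversal. Every color lies in exactly one row, and the rows form a full packing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

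\begin{proof}
Let $c'=2^\alpha c+\eta$ in case (a) and $c'=c+\eta$ in case (b). Choose $\delta\in(0,1/4)$ so small that $\sigma^\alpha c'>c$ in both cases, where
\[
 \sigma=\tfrac12-\delta\ \text{ in case (a)},\qquad
 \sigma=1-2\delta\ \text{ in case (b)}.
\]
Let $D$ be large, and put $k_0=\lceil c'D/(\log D)^\alpha\rceil$. While the color sets have more than $k_0$ elements, the hypothesis gives an independent transversal. Removing it leaves a derived cover, which is still in $\mathcal C$. We may therefore assume that $k=k_0$.

Put
\[
 g=\frac Dk,\qquad t=\lceil(\log D)^{\alpha+2}\rceil,\qquad s=\lfloor D^\sigma\rfloor.
\]
Then $\log k\le t$, $1/t\le g\le t$, and $s\ge t^{10}$. In case (a), we have $t^{-100}\sqrt k=D^{1/2-o(1)}\ge s$. In case (b), with $n=|V(F)|$, we have $t^{-100}k/\log(nk)\ge D^{1-\delta-o(1)}\ge s$. So the numerical conditions of Theorem~\ref{thm:finite} hold.

Let $D'=\lfloor(1+1/t)gs\rfloor$. Then $\log D'=(\sigma+o(1))\log D$, and hence
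\[
 \frac{D'}{(\log D')^\alpha}\le\frac{1+o(1)}{\sigma^\alpha c'}\,s.
\]
Since $\sigma^\alpha c'>c$, there is a fixed $\eta'>0$ such that $s\ge(c+\eta')D'/(\log D')^\alpha$ for all large $D$. Every cover derived from $H$ belongs to $\mathcal C$. By hypothesis, each such cover that is $s$-fold and has maximum degree at most $D'$ has an independent transversal. Theorem~\ref{thm:finite} now gives a full packing of $H$.
\end{proof}

\end{document}
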